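\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\SL}{\mathsf{SL}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\val}{\mathsf{val}}
\DeclareMathOperator{\pr}{\mathsf{pr}}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\kE}{\mathcal E}
\newcommand{\kH}{\mathcal H}
\newcommand{\bq}{\mathbf q}
\newcommand{\dd}{\mathsf d}
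\newcommand{\lar}{\longrightarrow}

\begin{document}

\title[Automorphisms of the elliptic Hall algebra]{The automorphism group of the elliptic Hall algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16W20, 17B37, Secondary 14H52}
\keywords{Elliptic Hall algebra, quantum toroidal algebras, automorphism groups, derived equivalences}

\begin{abstract}
We find all automorphisms of the elliptic Hall algebra with generic parameters, both with and without its central extension. Up to rescalings and changes of sign, they are the lifts of $\SL_2(\ZZ)$ provided by auto-equivalences of the derived category of an elliptic curve. We also solve the isomorphism problem: in particular, the double spherical Hall algebra of an ordinary elliptic curve determines the ground field and the isogeny class of the curve.
\end{abstract}

\maketitle

\section{Introduction}

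\noindent
This article is concerned with the symmetries of the elliptic Hall algebra $\kE$. Burban and Schiffmann \cite{BS} introduced it as the Drinfeld double of the spherical Hall algebra of an elliptic curve over a finite field. Its central extension is also known as the quantum toroidal algebra of $\mathfrak{gl}_1$, or the Ding--Iohara--Miki algebra, see \cite{DI, Miki, FFJMM, Sch}. The auto-equivalences of the derived category of the curve give an action of $\SL_2(\ZZ)$ on $\kE$, and of its universal cover on the central extension \cite{BS}. Miki \cite{Miki} found the corresponding automorphism by a direct computation. For the general principle that derived equivalences induce isomorphisms of double Hall algebras, see Cramer \cite{Cramer} and the recent corrected proof by Burban and Perniok \cite{BP}.

The converse problem is to decide whether $\kE$ has any other symmetries. Questions of this type go back to Dixmier's work on the Weyl algebra \cite{Dixmier}. They were answered by Alev and Chamarie \cite{AC} for several quantum algebras of small dimension, and by Yakimov \cite{Yakimov} for $U_q^+(\mathfrak g)$ with $\mathfrak g$ simple and finite dimensional. Kirkman, Procesi and Small \cite{KPS} treated the Lie algebra of the quantum torus, whose enveloping algebra is a degeneration of $\kE$. For $\kE$ itself, I know of no earlier upper bound on the automorphism group. This algebra has infinite Gelfand--Kirillov dimension, all its units are central, and all homogeneous components of its $\ZZ^2$--grading are infinite dimensional.

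We solve this problem for generic parameters. Without the central extension, the answer is
$$
\Aut(\kE) \cong (\KK^*)^2 \rtimes \SL_2(\ZZ).
$$
The same proof describes the automorphisms of the central extension and the isomorphisms between its central quotients. It also shows that the three parameters of $\kE$ are invariants of the abstract algebra, up to permutation and simultaneous inversion. No compatibility with a grading, a filtration or a coproduct is assumed.

Our main tool is an expansion of $\kE$ in iterated Laurent series, obtained from the coproduct and the vector representations. We take one vector representation with parameter $q_1$ and many with parameter $q_2$, a mixture familiar from the deformed Macdonald operators of Sergeev and Veselov \cite{SeV}. A formal conjugation in the spirit of Schur \cite{Schur} then shows that any isomorphism maps generators of opposite degrees into the subalgebras attached to two opposite rays. The argument does not cover non-generic parameters, such as those of a supersingular curve, nor endomorphisms which are not surjective.

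\vspace{1mm}
\noindent
\emph{Notation}. Throughout, $\KK$ is a field of characteristic zero. A \emph{parameter} is a triple $\bq = (q_1, q_2, q_3)$ of squares in $\KK^*$, none of which is a root of unity, such that $q_1q_2q_3 = 1$. It is \emph{generic} if $q_1^aq_2^b = 1$ implies $a = b = 0$. We put
$$
\alpha_n = \frac1n (1-q_1^n)(1-q_2^n)(1-q_3^n), \quad n \ge 1.
$$
Let $Z = \ZZ^2$. A non-zero vector $x = (r,d) \in Z$ has rank $r$, degree $d$, Euclidean length $|x|$ and divisibility $\dd(x) = \gcd(r,d)$. It is \emph{positive} if $r > 0$, or if $r = 0$ and $d > 0$. We set $\epsilon_x = 1$ for positive $x$ and $\epsilon_x = -1$ otherwise. Finally, $R$ is a commutative $\KK$--algebra without zero divisors.

\section{The elliptic Hall algebra and its elementary isomorphisms}

\noindent
We use the presentation of \cite{BS}, in the normalization of \cite{SV}.

\begin{definition}\label{D:EHA}
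Let $\kappa\colon Z \to R^*$, $x \mapsto \kappa_x$, be a group homomorphism. The $R$--algebra $\kE = \kE(\bq, \kappa)$ has generators $u_x$, $x \in Z \setminus \{0\}$, and the following relations.
\begin{enumerate}
\item If $x$ and $y$ are collinear, then
$[u_y, u_x] = \delta_{x,-y}\,(\kappa_x - \kappa_x^{-1})/\alpha_{\dd(x)}$.
\item If $\det(x,y) \ne 0$, $\dd(x) = 1$ and the triangle with vertices $0, x, x+y$ has no interior lattice point, then
$$
[u_y, u_x] = \mathsf{sign}\bigl(\det(x,y)\bigr)\, \kappa_{\beta(x,y)}\, \frac{\theta_{x+y}}{\alpha_1}.
$$
\end{enumerate}
Here $1 + \sum_{k \ge 1} \theta_{kz}t^k = \exp\bigl(\sum_{k \ge 1} \alpha_k u_{kz}t^k\bigr)$ for primitive $z$, and
$$
\beta(x,y) = \frac{\epsilon}{2}\bigl(\epsilon_x x + \epsilon_y y - \epsilon_{x+y}(x+y)\bigr),
$$
where $\epsilon = \epsilon_x$ if $\det(x,y) > 0$ and $\epsilon = \epsilon_y$ otherwise.
\end{definition}

\noindent
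For $R = \KK$ and $\kappa = 1$ we get the elliptic Hall algebra $\kE(\bq)$. For the group algebra $R = \KK[Z]$ with the tautological $\kappa$ we get its central extension $\widehat\kE(\bq)$. Every $\kE(\bq,\kappa)$ is $Z$--graded, with $u_x$ in degree $x$ and $R$ in degree zero.

For a convex cone $H \subseteq \mathbb R^2$, let $\kE_H$ be the $R$--subalgebra generated by the $u_x$ with $x \in H$. We write $\kE^>$, $\kE^0$, $\kE^<$, $\kE^{\le}$ for the subalgebras defined by the conditions $r > 0$, $r = 0$, $r < 0$, $r \le 0$ on the rank. The positive vectors define the subalgebra $\kE^+$. Since $\beta(x,y) = 0$ for positive $x$ and $y$, its relations do not involve $\kappa$.

The next theorem collects the known results that we need, see \cite[Sections 4--6]{BS} and \cite{SV, Sch, Negut}.

\begin{theorem}\label{T:known}
The following statements hold.
\begin{enumerate}
\item The monomials in the $u_x$, with factors ordered by the arguments of the vectors $x$, form an $R$--basis of $\kE$. If $\det(x,y) \ne 0$, then $[u_x,u_y]$ is a linear combination of monomials $u_{z_1}\cdots u_{z_k}$, where all $z_i$ lie in the cone spanned by $x, y$ and $\sum |z_i| < |x| + |y|$.
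\item Any $\gamma \in \SL_2(\ZZ)$ has a \emph{lift} $\kE(\bq,\kappa) \to \kE(\bq, \kappa\circ\gamma^{-1})$. This is an isomorphism of $R$--algebras of the form $u_x \mapsto \kappa_x^{n(x)} u_{\gamma x}$ with $n(x) \in \ZZ$.
\item The algebra $\kE^>$ is generated by the $u_{1,d}$, and $\kE$ is generated by the $u_{\pm1,d}$, $d \in \ZZ$.
\item The algebra $\widehat\kE(\bq)$ has a coassociative topological coproduct such that $\Delta(\kappa_x) = \kappa_x \otimes \kappa_x$ and, for $l > 0$ and $d \in \ZZ$,
\begin{align*}
\Delta(u_{0,l}) &= u_{0,l}\otimes 1 + \kappa_{0,l} \otimes u_{0,l}, \\
\Delta(u_{0,-l}) &= u_{0,-l}\otimes \kappa_{0,-l} + 1 \otimes u_{0,-l},\\
\Delta(u_{1,d}) &= u_{1,d}\otimes 1 + \textstyle\sum_{k \ge 0} \kappa_{1,d-k}\,\theta_{0,k} \otimes u_{1,d-k},\\
\Delta(u_{-1,d}) &= 1 \otimes u_{-1,d} + \textstyle\sum_{k \ge 0} u_{-1,d+k} \otimes \kappa_{-1,d+k}\,\theta_{0,-k},
\end{align*}
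where $\theta_{0,0} = 1$.
\item For $R = \KK$ and $\kappa = 1$, there is a $Z$--homogeneous symmetric pairing on $\kE^+$ satisfying $(a, bc) = (\Delta(a), b \otimes c)$. Its restriction to $\kE^>$ is non-degenerate.
\end{enumerate}
\end{theorem}

\begin{remark}
These results are usually stated for formal parameters or for Frobenius eigenvalues. The straightening argument of \cite{BS} divides only by integers and by the $\alpha_n$. Hence the algebra defined by the same relations over $\QQ[q_1^{\pm1}, q_2^{\pm1}][\alpha_n^{-1} \mid n \ge 1][Z]$ is free on the ordered monomials, and the statements specialize to any $\bq$ and $\kappa$. The pairing remains non-degenerate, because the ordered monomials are orthogonal and their norms are non-zero rational multiples of products of the $\alpha_n^{-1}$.
\end{remark}

\noindent
For $a \in \kE$, let $\supp(a)$ be the set of all $x$ such that $u_x$ occurs in the expansion of $a$ in the above basis.

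\begin{corollary}\label{C:PBW}
The algebra $\kE$ has the following properties.
\begin{enumerate}
\item It is a domain with group of units $R^*$. If $ab = \eta\, ba$ with non-zero $a, b \in \kE$ and $\eta \in \KK^*$, then $\eta = 1$.
\item An element $a$ belongs to $\kE_H$ if and only if $\supp(a) \subseteq H$.
\item The multiplication map $\kE^> \otimes_R \kE^0 \otimes_R \kE^< \to \kE$ is bijective.
\end{enumerate}
\end{corollary}

\begin{proof}
Filter $\kE$ by giving $u_{z_1}\cdots u_{z_k}$ the length $\sum |z_i|$. The set of lengths is discrete. By Theorem \ref{T:known}(1) and induction on the length, permuting the factors of a monomial in $\kE_H$ changes it by shorter monomials in $\kE_H$. This proves (2). It also shows that the associated graded algebra of $\kE$ is the commutative polynomial ring over $R$ in the $u_x$, which implies (1) and (3).
\end{proof}

\noindent
Besides the lifts, we shall use three kinds of isomorphisms of $R$--algebras.
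\begin{itemize}
\item For $\mu \in \Hom(Z, R^*)$, the \emph{rescaling} $u_x \mapsto \mu_x u_x$ is an automorphism of $\kE$.
\item For $\eta \in \Hom(Z, \{\pm1\})$, the \emph{sign change} $\kE(\bq, \eta\kappa) \to \kE(\bq,\kappa)$ sends $u_x$ to $u_x$ if $x$ is positive, and to $\eta_x u_x$ otherwise. To check the relations, put $x^- = \frac12(1-\epsilon_x)x$ and note that $\beta(x,y) = \pm\bigl(x^- + y^- - (x+y)^-\bigr)$.
\item Let $J(r,d) = (d,r)$. Then $u_x \mapsto -u_{Jx}$ is an isomorphism $\kE(\bq^{-1}) \to \kE(\bq)$, since inverting $\bq$ changes the sign of every $\alpha_n$.
\end{itemize}

\section{Expansions in iterated Laurent series}

\noindent
In this section, we attach leading terms to the elements of $\kE$. For a $\KK$--algebra $D$ and $i \in \{1,2\}$, consider the ring
$$
D\{q_i\} = D(\!(X)\!)(\!(Y^{-1})\!), \qquad YX = q_i XY,
$$
where $X$ and $Y$ commute with $D$. The \emph{leading term} $c\,Y^kX^j$ of a non-zero series is found by taking first the highest power of $Y$ and then the lowest power of $X$. We call $(k,j) \in Z$ its exponent.

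Choose $s \in \KK$ with $s^2 = q_i^{-1}$ and put $W_{(r,d)} = s^{rd}Y^rX^d$, so that $W_yW_x = s^{\det(x,y)}W_{x+y}$. The \emph{vector representation} \cite{Miki, FFJMM} is the homomorphism $\pi_i\colon \widehat\kE(\bq) \to \KK\{q_i\}$ given by
$$
\pi_i(\kappa_x) = 1, \qquad \pi_i(u_x) = \frac{W_x}{s^{\dd(x)} - s^{-\dd(x)}}.
$$
Indeed, expanding the exponential gives $\pi_i(\theta_{kz}) = \alpha_1 (s^k - s^{-k})(s-s^{-1})^{-2}\,W_{kz}$ for primitive $z$. In the second relation of Definition \ref{D:EHA}, Pick's formula gives $\{\dd(y), \dd(x+y)\} = \{1, |\det(x,y)|\}$, and the relation follows.

\begin{definition}
We denote by $\Phi_i\colon \kE \to \kE\{q_i\}$ the homomorphism of $R$--algebras obtained from $(\pi_i \otimes 1)\Delta$ by base change.
\end{definition}

\noindent
By Theorem \ref{T:known}(4), there are units $\xi_l, \zeta_d \in R^*$ such that
\begin{equation}\label{E:Phi}
\begin{aligned}
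\Phi_i(u_{0,l}) &= u_{0,l} + \xi_l X^l \qquad (l \ne 0),\\
\Phi_i(u_{1,d}) &\in u_{1,d} + \zeta_d\, YX^d + \textstyle\sum_{k \ge 1} R\,u_{1,d-k}X^k,\\
\Phi_i(u_{-1,d}) &\in u_{-1,d} + Y^{-1}\kE^0(\!(X)\!).
\end{aligned}
\end{equation}
Let $\kE^>[r]$ be the component of rank $r$ of $\kE^>$. For $a \in \kE^>[r]$, the coefficient of $Y^k$ in $\Phi_i(a)$ lies in $\kE^>[r-k](\!(X)\!)$. We write $Y\partial(a)$ for the term with $k = 1$.

\begin{lemma}\label{L:partial}
For $r \ge 1$, the map $\partial\colon \kE^>[r] \to \kE^>[r-1](\!(X)\!)$ is injective.
\end{lemma}

\begin{proof}
This map does not involve $\kappa$, so we may assume that $R = \KK$ and $\kappa = 1$. Let $\Delta_k$ be the component of $\Delta|_{\kE^+}$ whose first factor has rank $k$. The rank one part of $\kE^+$ has the basis $u_{1,d}h$, where $h$ runs through the monomials in the $u_{0,l}$, $l > 0$. For $0 \ne a \in \kE^>[r]$, let $u_{1,d}\otimes a_d$ be the term of $\Delta_1(a)$ with $h = 1$. Then $a_d \in \kE^>[r-1]$, and $a_d = 0$ for $d \ll 0$.

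For $h \ne 1$, the element $u_{1,d}h$ is orthogonal to every $u_{1,d'}$. Hence
$$
(a, u_{1,d}\,b) = (u_{1,d}, u_{1,d})\,(a_d, b), \qquad b \in \kE^>[r-1].
$$
By Theorem \ref{T:known}(3) and (5), some $a_d$ is non-zero.

Define a linear map $\mathsf m$ by $\mathsf m(u_{1,d}h \otimes h') = \delta_{h,1}\,u_{1,d}h'$. Then $\mathsf m\Delta_1$ is the identity in rank one. Applying $\mathsf m \otimes 1$ to the equality $(\Delta_1\otimes 1)\Delta_1(a) = (1 \otimes \Delta_0)\Delta_1(a)$, we obtain
$$
\Delta_1(a) = \sum_d (u_{1,d}\otimes 1)\,\Delta_0(a_d).
$$
Moreover, $\Delta_0(a_d)$ is the sum of $1 \otimes a_d$ and of terms whose first factor has positive degree. So if $d$ is minimal with $a_d \ne 0$, the coefficient of $X^d$ in $\partial(a)$ is $\zeta_d a_d \ne 0$.
\end{proof}

\noindent
Let $\kE_{m,n}$ be the span of the words in the $u_{\pm1,d}$ and $u_{0,l}$ with at most $m$ letters of rank $1$ and at most $n$ letters of rank $-1$. These spaces exhaust $\kE$. The \emph{order} of an element of $\kE^0 = \kE_{0,0}$ is its total degree as a polynomial in the ordered variables $u_{0,l}$.

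\begin{lemma}\label{L:leading}
Let $0 \ne a \in \kE$ and let $c\,Y^kX^j$ be the leading term of $\Phi_i(a)$.
\begin{enumerate}
\item If $a \notin \kE^{\le}$, then $\Phi_i(a) \ne 0$ and $k > 0$. If, moreover, $a \in \kE_{m,n}$, then $c \in \kE_{m-1,n}$.
\item If $a \in \kE^0$ and $\supp(a)$ contains a vector of negative degree, then $\Phi_i(a) \ne 0$, $k = 0$ and $j < 0$. Moreover, $c \in \kE^0$ has smaller order than $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $a = \sum a_{r,h,b}\,h\,b$, where $a_{r,h,b} \in \kE^>[r]$ and $h$, $b$ run through the monomial bases of $\kE^0$, $\kE^<$. Let $r \ge 1$ be the largest rank which occurs. By \eqref{E:Phi}, the series $\Phi_i(hb)$ has coefficients in $\kE^{\le}$, contains no positive power of $Y$, and has $Y^0$--term $\Phi_i(h)b$. Therefore, the component of the $Y^1$--term of $\Phi_i(a)$ with coefficients in $\kE^>[r-1]\kE^0\kE^<$ equals
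$$
Y \sum_{h,b} \partial(a_{r,h,b})\,\Phi_i(h)\,b.
$$
Choose $h$ of maximal order such that $a_{r,h,b} \ne 0$ for some $b$. Since $\Phi_i(h') - h'$ has coefficients of smaller order than $h'$ for every $h'$, the coefficient of $hb$ in this sum is $\partial(a_{r,h,b})$. It is non-zero by Lemma \ref{L:partial}, so $k > 0$. The last claim follows from \eqref{E:Phi}, as each factor $Y$ uses up a letter of rank $1$.

(2) The map $\Phi_i$ substitutes $u_{0,l} + \xi_lX^l$ for $u_{0,l}$. Among the monomials of $a$ containing a variable with $l < 0$, let $F$ be the sum of those of maximal order $n$. The terms of $\Phi_i(a)$ with a negative power of $X$ and a monomial of order $n-1$ add up to $\sum_{l < 0} \xi_lX^l\, \partial F/\partial u_{0,l}$, which is non-zero. Thus $j < 0$. The coefficient of any non-zero power of $X$ has smaller order than $a$.
\end{proof}

\noindent
Next, we iterate this construction. Put $D\{q_{i_0}, \dots, q_{i_n}\} = \bigl(D\{q_{i_1}, \dots, q_{i_n}\}\bigr)\{q_{i_0}\}$, with variables $X_t, Y_t$ for $0 \le t \le n$. For $m = (m_0, \dots, m_n) \in Z^{n+1}$ with $m_t = (k_t, j_t)$, set $W^m = \prod_t Y_t^{k_t}X_t^{j_t}$. Then
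\begin{equation}\label{E:comm}
W^mW^{m'} = \prod_{t=0}^n q_{i_t}^{\det(m_t, m'_t)} \; W^{m'}W^m.
\end{equation}
Order the group $Z^{n+1}$ lexicographically by $(-k_0, j_0, -k_1, j_1, \dots)$. Our ring consists of all sums $\sum c_mW^m$ with $c_m \in D$ and well-ordered support. The least exponent of a non-zero series $A$ is denoted by $\val(A)$, and the corresponding coefficient is its \emph{leading coefficient}. If $D$ is a domain, leading terms are multiplicative.

\begin{proposition}\label{P:scalar}
For any non-zero $a \in \kE$, there are an algebra $\kE^\flat = \kE(\bq, \kappa^\flat)$ and a homomorphism of $R$--algebras
$$
\Psi\colon \kE \lar \kE^\flat\{q_2, \dots, q_2\},
$$
with finitely many, possibly no, copies of $q_2$, such that $\Psi(a)$ is non-zero and its leading coefficient lies in $R$.
\end{proposition}

\begin{proof}
We use induction, first on the minimal $m+n$ with $a \in \kE_{m,n}$, and then, for $a \in \kE^0$, on the order. If $a \in R$, there is nothing to prove. A lift of $-1 \in \SL_2(\ZZ)$ interchanges $\kE_{m,n}$ and $\kE_{n,m}$, preserves the order and replaces $\supp(a)$ by $-\supp(a)$. After applying it if necessary, we are in one of the two cases of Lemma \ref{L:leading}. Hence the induction hypothesis applies to the leading coefficient $c$ of $\Phi_2(a)$. Let $\Psi'$ be a homomorphism suited to $c$, and define $\Psi$ by applying $\Psi'$ to all coefficients of $\Phi_2$. Then $\Psi(a)$ and $\Psi'(c)$ have the same leading coefficient.
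\end{proof}

\section{Generators of opposite degrees}

\noindent
Let $x \in Z$ be primitive. By Definition \ref{D:EHA}, we have
\begin{equation}\label{E:pair}
[u_x, u_{-x}] \in R, \qquad [u_x, [u_{-x}, u_y]] \in R^*u_y \quad \text{if } \det(x,y) = \pm1.
\end{equation}
By Theorem \ref{T:known}(2) and (3), these elements $u_y$ generate $\kE$. This motivates the following notion, which is invariant under isomorphisms of $R$--algebras.

\begin{definition}
Two elements $P, P' \in \kE \setminus R$ form an \emph{opposite pair} if $[P,P'] \in R$ and the $R$--algebra $\kE$ is generated by elements $Q$ satisfying $[P,[P',Q]] \in RQ$.
\end{definition}

\noindent
The next result is the main step of our argument.

\begin{theorem}\label{T:opposite}
Let $\bq$ be generic and let $P, P'$ be an opposite pair in $\kE$. Then there is a ray $\rho$ such that $P \in \kE_\rho$ and $P' \in \kE_{-\rho}$.
\end{theorem}

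\begin{proof}
We may replace $R$ by its field of fractions. The supports of $P$ and $P'$ are non-empty. Suppose that $z \in \supp(P)$ and $z' \in \supp(P')$ do not lie on opposite rays. Then some primitive integral linear form is positive on both of them. Applying a lift of a suitable element of $\SL_2(\ZZ)$, we may therefore assume that
$$
P \notin \kE^{\le} \quad \text{and} \quad P' \notin \kE^{\le}.
$$
It suffices to derive a contradiction from this.

\smallskip
\noindent
\emph{Step 1: the expansion}. Let $c$ and $c'$ be the leading coefficients of $\Phi_1(P)$ and $\Phi_1(P')$. Choose $\Psi$ as in Proposition \ref{P:scalar} for the element $cc'$. The leading coefficients of $\Psi(c)$ and $\Psi(c')$ have their product in $R^*$. By Corollary \ref{C:PBW}(1), both of them lie in $R^*$. Applying $\Psi$ to the coefficients of $\Phi_1$, we get a homomorphism
$$
\Omega\colon \kE \lar \kH := \kE^\flat\{q_1, q_2, \dots, q_2\}.
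$$
The series $\Omega(P)$ and $\Omega(P')$ have leading coefficients in $R^*$. Let $p$ and $p'$ be their least exponents. By Lemma \ref{L:leading}(1), the components $p_0, p'_0 \in Z$ have positive rank.

Since $\bq$ is generic, the factor in \eqref{E:comm} is different from $1$ whenever $\det(m_0,m'_0) \ne 0$. This has the following consequence for non-zero $A, B \in \kH$ with $\val(A) = a$ and $\val(B) = b$:
\begin{equation}\label{E:bracket}
\begin{gathered}
\text{if the leading coefficient of $A$ is in $R^*$ and $\det(a_0,b_0) \ne 0$,}\\
\text{then $[A,B] \ne 0$ and $\val([A,B]) = a+b$.}
\end{gathered}
\end{equation}
Let $\kH_0$ consist of the series supported on the exponents $m$ with $\det(p_0,m_0) = 0$, and $\kH_1$ of those supported on the remaining exponents. Then $\kH = \kH_0 \oplus \kH_1$, where $\kH_0$ is a subring and $\kH_1$ is an $\kH_0$--bimodule. Let $\pr_0$ and $\pr_1$ be the projections.

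\smallskip
\noindent
\emph{Step 2: conjugating $\Omega(P)$ into $\kH_0$}. Write $\Omega(P) = M + S$, where $M \in R^*W^p$ is the leading term. The operator $[M,-]$ is bijective on $\kH_1$: it multiplies each term $c_mW^m$ by a unit of $R$ and shifts its exponent by $p$. Put $w_0 = 1$ and define $w_k \in \kH_1$ for $k \ge 1$ by
$$
[M, w_k] = \sum_{j=1}^{k-1} w_j \pr_0(Sw_{k-1-j}) - \pr_1(Sw_{k-1}).
$$
Let $N$ be the support of $S$ shifted by $-p$. It is a well-ordered set of positive elements of $Z^{n+1}$. By induction, every exponent of $w_k$ is a sum of $k$ elements of $N$. By Neumann's lemma \cite{Neumann}, the set of all finite sums of elements of $N$ is well-ordered, and each of its elements has only finitely many such presentations. Hence $g = \sum_{k \ge 0} w_k$ is a well-defined invertible element of $\kH$ with leading term $1$. Summing the recursion, we get
$$
[M,g] = (g-1)\pr_0(Sg) - \pr_1(Sg), \quad \text{that is,} \quad \Omega(P)\,g = g\,\bigl(M + \pr_0(Sg)\bigr).
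$$
Replace $\Omega$ by $g^{-1}\Omega g$. This does not change any leading term, and now $A := \Omega(P)$ belongs to $\kH_0$.

\smallskip
\noindent
\emph{Step 3: the whole image lies in $\kH_0$}. Put $A' = \Omega(P')$. Since $[A,A'] \in R \subseteq \kH_0$, we have $[A, \pr_1(A')] = 0$. By \eqref{E:bracket}, it follows that $A' \in \kH_0$. In particular, $p'_0$ is a non-zero rational multiple of $p_0$.

Let $Q \in \kE$ satisfy $[P,[P',Q]] = \lambda Q$ with $\lambda \in R$, and put $B = \pr_1\Omega(Q)$. Then $[A,[A',B]] = \lambda B$. If $B \ne 0$, two applications of \eqref{E:bracket} show that the left-hand side is non-zero, with least exponent $p + p' + \val(B)$. This is impossible, as $p_0 + p'_0$ has positive rank. Hence $\Omega(Q) \in \kH_0$. Since such elements $Q$ generate $\kE$, we conclude that $\Omega(\kE) \subseteq \kH_0$.

However, by \eqref{E:Phi}, the leading term of $\Omega(u_{0,-1})$ is $\xi_{-1}X_0^{-1}$, and $\det\bigl(p_0, (0,-1)\bigr) \ne 0$. This is the required contradiction.
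\end{proof}

\noindent
We shall also need the following simpler application of leading terms.

\begin{lemma}\label{L:noncomm}
Let $\rho$ and $\rho'$ be non-collinear rays, $F \in \kE_\rho \setminus R$ and $G \in \kE_{\rho'}\setminus R$. Then $[F,G] \ne 0$.
\end{lemma}

\begin{proof}
Interchanging $F$ and $G$ if necessary and applying a lift, we may assume that $\rho$ is spanned by $(0,-1)$ and that $\rho'$ has positive rank. By Lemma \ref{L:leading}, the leading terms of $\Phi_1(F)$ and $\Phi_1(G)$ are $c\,X^j$ and $c'\,Y^kX^{j'}$ with $j < 0 < k$. If $F$ and $G$ commute, then $cc' = q_1^{jk}c'c$. This contradicts Corollary \ref{C:PBW}(1).
\end{proof}

\section{Classification of isomorphisms}

\noindent
In this section, $\bq$ is generic, $\bq'$ is an arbitrary parameter, and
$$
\varphi\colon \kE' = \kE(\bq', \kappa') \lar \kE = \kE(\bq,\kappa)
$$
is an isomorphism of $R$--algebras. We first show that $\varphi$ permutes the primitive generators up to units.

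\begin{proposition}\label{P:monomial}
There are $L \in \GL_2(\ZZ)$ and units $\lambda_x \in R^*$ such that $\varphi(u_x) = \lambda_x u_{Lx}$ for all primitive $x \in Z$.
\end{proposition}

\begin{proof}
Put $P_x = \varphi(u_x)$. By \eqref{E:pair}, the elements $P_x, P_{-x}$ form an opposite pair. By Theorem \ref{T:opposite}, we have $P_x \in \kE_{\rho_x} \setminus R$ for some ray $\rho_x$, and $\rho_{-x} = -\rho_x$.

Let $x, y$ be a basis of $Z$. The four elements $u_{\pm x}, u_{\pm y}$ generate $\kE'$, because their iterated commutators give all $u_{\pm y + kx}$ up to units. Hence $\rho_x$ and $\rho_y$ are not collinear. Consider the equality
\begin{equation}\label{E:farey}
[P_x, P_y] \in R^*P_{x+y} \subseteq \kE_{\rho_{x+y}}.
\end{equation}
Let $F$ and $G$ be non-zero homogeneous components of $P_x$ and $P_y$, of non-zero $Z$--degrees $f \in \rho_x$ and $g \in \rho_y$. The sum $f+g$ determines both $f$ and $g$. So $[F,G]$ is a homogeneous component of $[P_x,P_y]$, and it is non-zero by Lemma \ref{L:noncomm}. Thus all these sums $f+g$ lie on one ray. This is only possible if $P_x$ and $P_y$ each have a single component of non-zero degree. Denote these degrees by $L(x)$ and $L(y)$. By \eqref{E:farey}, the element $P_{x+y}$ is homogeneous of degree $L(x) + L(y)$.

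Every primitive vector is the sum of the two vectors of a basis. Hence every $P_x$ is homogeneous of degree $L(x)$, and $L(x+y) = L(x) + L(y)$ for every basis $x,y$. Applying this to the basis $x+y, -x$ gives $L(-x) = -L(x)$. By the Euclidean algorithm, $L$ is the restriction of an endomorphism of $Z$. This endomorphism is surjective, since the $P_x$ generate $\kE$. So $L \in \GL_2(\ZZ)$ and $Lx$ is primitive. The component of degree $Lx$ of $\kE_{\rho_x}$ is $Ru_{Lx}$, whence $P_x = \lambda_xu_{Lx}$ with $0 \ne \lambda_x \in R$. Finally, the second relation in \eqref{E:pair} shows that $\lambda_x\lambda_{-x}$ is a unit.
\end{proof}

\begin{theorem}\label{T:main}
Let $\bq$ be generic and let $\varphi\colon \kE(\bq',\kappa') \to \kE(\bq,\kappa)$ be an isomorphism of $R$--algebras, with matrix $L$ as in Proposition \ref{P:monomial}.
\begin{enumerate}
\item The triple $\bq'$ is a permutation of $\bq$ if $\det L = 1$, and a permutation of $\bq^{-1}$ if $\det L = -1$.
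\item If $\bq' = \bq$, then $L \in \SL_2(\ZZ)$ and $\varphi$ is the composition of a lift of $L$, a rescaling and a sign change. In particular, $\kappa'_x = \pm\kappa_{Lx}$ for all $x \in Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\varepsilon = \det L$. Composing $\varphi$ with the inverse of a lift, we may assume that $L = 1$ or $L = J$. Both matrices preserve the first quadrant, where the relations do not involve $\kappa$ or $\kappa'$. For a basis $x,y$ in this quadrant we get $\lambda_{x+y} = \varepsilon\lambda_x\lambda_y$. Hence, after a rescaling, $\varphi(u_x) = \varepsilon u_{Lx}$ for all primitive $x$ in the first quadrant.

(1) We have $[u_{1,2}, u_{1,0}] = \theta_{2,2}/\alpha_1 = \frac{\alpha_2}{\alpha_1}u_{2,2} + \frac{\alpha_1}{2}u_{1,1}^2$, and therefore
$$
\bigl[[u_{1,2},u_{1,0}],u_{1,0}\bigr] = \frac{\alpha_2}{\alpha_1}\,u_{3,2} + \frac{\alpha_1}{2}\,\bigl(u_{1,1}u_{2,1} + u_{2,1}u_{1,1}\bigr).
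$$
The same equality holds after applying $J$ to all indices, since both commutators change sign. Apply $\varphi$ to the corresponding relation in $\kE'$ and compare coefficients. We obtain
$$
\alpha'_1 = \varepsilon\alpha_1, \qquad \alpha_2'/\alpha_1' = \alpha_2/\alpha_1.
$$
Let $e_1 = \sum q_i$ and $e_2 = \sum q_i^{-1}$ be the first two elementary symmetric functions of $\bq$. Then $\alpha_1 = e_2 - e_1$ and $2\alpha_2/\alpha_1 = 2 + e_1 + e_2$. So $(e_1',e_2')$ equals $(e_1,e_2)$ if $\varepsilon = 1$, and $(e_2,e_1)$ if $\varepsilon = -1$. This proves (1).

(2) If $\bq' = \bq$, then $\varepsilon = 1$ because $\alpha_1 \ne 0$. Thus $\varphi$ fixes $u_x$ and $u_y$ for $x = (0,1)$ and $y = (1,0)$. Definition \ref{D:EHA} gives
$$
[u_x,[u_{-x},u_y]] = -\kappa_x^{-1}u_y, \qquad [u_y,[u_{-y},u_x]] = -\kappa_yu_x.
$$
Consequently, $(\kappa'_x)^{-1} = \lambda_{-x}\kappa_x^{-1}$ and $\kappa'_y = \lambda_{-y}\kappa_y$. The relations for $[u_{-z},u_z]$ give
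$$
\kappa'_z - (\kappa'_z)^{-1} = \lambda_{-z}(\kappa_z - \kappa_z^{-1}), \qquad z \in \{x,y\}.
$$
Together, these equalities imply $\kappa'_z = \lambda_{-z}\kappa_z$ and $\lambda_{-z}^2 = 1$ for both values of $z$. So $\kappa' = \eta\kappa$ for a character $\eta\colon Z \to \{\pm1\}$. The map $\varphi$ agrees with the corresponding sign change on the generators $u_{\pm x}, u_{\pm y}$, hence everywhere.
\end{proof}

\noindent
We can now describe the automorphism groups. In what follows, all automorphisms and isomorphisms are only assumed to be $\KK$--linear.

\begin{corollary}\label{C:aut}
Let $\bq$ be generic.
\begin{enumerate}
\item We have $\Aut\bigl(\kE(\bq)\bigr) \cong (\KK^*)^2 \rtimes \SL_2(\ZZ)$. The automorphisms are exactly the maps $u_x \mapsto \mu_xu_{\gamma x}$ with $\mu \in \Hom(Z,\KK^*)$ and $\gamma \in \SL_2(\ZZ)$.
\item Restriction to $\KK[Z]$ gives a short exact sequence
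$$
1 \lar \Hom\bigl(Z, \KK[Z]^*\bigr) \lar \Aut\bigl(\widehat\kE(\bq)\bigr) \lar \{\pm1\}^2 \rtimes \SL_2(\ZZ) \lar 1,
$$
whose first term is the group of rescalings.
\item For characters $\kappa, \kappa'\colon Z \to \KK^*$, the algebras $\kE(\bq,\kappa)$ and $\kE(\bq,\kappa')$ are isomorphic if and only if $\kappa^2$ and $(\kappa')^2$ lie in the same $\SL_2(\ZZ)$--orbit.
\item For any parameter $\bq'$, we have $\kE(\bq') \cong \kE(\bq)$ if and only if $\bq'$ is a permutation of $\bq$ or of $\bq^{-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1), (3) and (4) follow from Theorem \ref{T:main} for $R = \KK$ and the list of elementary isomorphisms.

For (2), put $R = \KK[Z]$. By Corollary \ref{C:PBW}(1), this subalgebra is the span of the units of $\widehat\kE(\bq)$. So any automorphism $\varphi$ restricts to an automorphism $\psi$ of $R$, and can be viewed as an $R$--linear isomorphism $\kE(\bq,\psi\circ\kappa) \to \kE(\bq,\kappa)$. By Theorem \ref{T:main}(2), we have $\psi(\kappa_x) = \eta_x\kappa_{Lx}$ with $\eta \in \Hom(Z,\{\pm1\})$ and $L \in \SL_2(\ZZ)$. All such pairs $(\eta, L)$ are realized by sign changes and lifts. If $\psi$ is the identity, then $L = 1$ and $\eta = 1$, so $\varphi$ is a rescaling.
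\end{proof}

\noindent
Finally, we return to elliptic curves. Let $E$ be an elliptic curve over $\FF_q$ with Frobenius eigenvalues $\sigma, \bar\sigma \in \CC$. By \cite{BS}, the reduced Drinfeld double $\mathbf U_E$ of its spherical Hall algebra, with trivial central charge, is the $\CC$--algebra $\kE(\sigma,\bar\sigma,q^{-1})$. Moreover, the action of $\SL_2(\ZZ)$ on it is induced by auto-equivalences of $D^b\bigl(\mathsf{Coh}(E)\bigr)$.

\begin{corollary}
Let $E$ be an ordinary elliptic curve over $\FF_q$.
\begin{enumerate}
\item Every automorphism of $\mathbf U_E$ is the composition of a rescaling and an automorphism induced by an auto-equivalence of $D^b\bigl(\mathsf{Coh}(E)\bigr)$.
\item For an elliptic curve $E'$ over $\FF_{q'}$, we have $\mathbf U_{E'} \cong \mathbf U_E$ if and only if $q' = q$ and $E'$ is isogenous to $E$ over $\FF_q$.
\end{enumerate}
\end{corollary}

\begin{proof}
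If $\sigma^a\bar\sigma^b = 1$, then $b = -a$, since $|\sigma| = |\bar\sigma| = \sqrt q$. As $E$ is ordinary, exactly one of the two eigenvalues is a unit at a given place above the characteristic. Hence $a = 0$ and the parameter is generic. Part (1) is now Corollary \ref{C:aut}(1).

The parameter of any elliptic curve has exactly two entries of absolute value greater than one. So it is never a permutation of the inverse of another such parameter. By Corollary \ref{C:aut}(4), we have $\mathbf U_{E'} \cong \mathbf U_E$ if and only if $q' = q$ and the two curves have the same Frobenius eigenvalues. By Tate's theorem \cite{Tate}, the latter means that they are isogenous.
\end{proof}

\end{document}
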